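\documentclass[12pt, a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dvg}{div}
\newcommand{\grass}{\mathcal{G}_{or}^{k}(M)}
\newcommand{\Rop}{\mathcal{R}}

\title{Parallel transport on Grassmannians without Pestov's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Egidi proved that, over a compact manifold with non-positive curvature operator, a smooth function of oriented $k$-planes which is preserved by parallel transport in the directions of the plane is preserved by every parallel transport. We give a short, self-contained proof, which uses two classical bracket relations and one integration, and no Pestov Identity. The argument also applies to Lipschitz functions.
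\end{abstract}

\tableofcontents

%-------------------------------------------------------------------------
\section{Introduction}

The frame flow moves an orthonormal frame by parallel transport along the geodesic tangent to one of its vectors. A function preserved by every parallel transport is a first integral of this flow, and a basic question is whether there are others. In negative curvature this is tied to the ergodicity problem studied by Brin and Gromov \cite{BG} and by many later authors.

For the geodesic flow of a compact manifold of non-positive curvature there are no other smooth first integrals. This is an unpublished result of Knieper, recorded in \cite[Corollary 5.3]{Egidi}; for Killing tensors see Dairbekov and Sharafutdinov \cite[Theorem 1.6]{DS}. The usual tool for such statements is Pestov's Identity \cite{PS}, \cite{Knieper}.

Egidi \cite{Egidi} extended this result from unit vectors to planes. Let $\grass$ be the bundle of oriented $k$-planes tangent to a Riemannian manifold $M$. Following her, we call the parallel transport of a plane $A$ along a geodesic $c$ \emph{intrinsic} if $c'(0)\in A$. We write $\Rop$ for the curvature operator (see Section 2.1). Manifolds have no boundary and need not be orientable.

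\begin{thm}[Egidi]\label{thm:main}
Suppose that $M$ is a compact Riemannian manifold of dimension $n$ with $\Rop\leq0$, and that $1\leq k\leq n$. Every $\varphi\in C^\infty(\grass)$ which is preserved by the intrinsic parallel transports is preserved by all parallel transports.
\end{thm}

The original proof lifts Pestov's Identity to the bundle of $k$-tuples of tangent vectors, integrates it, restricts it to orthonormal frames, and specialises it to invariant functions \cite[Theorems 3.4, 3.7, 4.1 and Corollary 4.2]{Egidi}. Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite[Theorem 3.1]{CLMS} later derived a Pestov Identity directly from the structure equations of the frame bundle, as Guillemin and Kazhdan \cite{GK} had done for surfaces. Their identity can replace the four steps above, and this is the shortest route to Theorem \ref{thm:main} that we know from the literature. It passes through the adjoints of the horizontal and vertical gradients, the commutation relations for these adjoints, and an identity between operators of order four.

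In this article we show that no such identity is needed. Instead of proving a formula for all functions and imposing invariance at the end, we use invariance from the start. One of the two terms of each commutator then vanishes, and the structure equations become a pair of first order equations of Jacobi type for the derivatives of $\varphi$. The product rule turns this pair into the formula
\begin{equation}\label{eq:key}
\sum_{i\leq k<\alpha}G^i\big(V^{i\alpha}\phi\cdot G^\alpha\phi\big)
=\langle\Rop\omega,\omega\rangle-k\sum_{\alpha>k}(G^\alpha\phi)^2 .
\end{equation}
Here $\phi$ is the lift of $\varphi$ to the frame bundle, the $G^a$ generate the frame flows, the $V^{ab}$ generate the rotations of a frame, and $\omega$ is the vertical gradient of $\phi$. The left-hand side has integral zero and both terms on the right are non-positive, which proves the theorem. Only two derivatives of $\varphi$ occur, and we never integrate by parts along the fibres.

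The ingredients are classical, and our contribution is the shortcut. The structure equations can be found in \cite[Chapter III]{KN}; they are the starting point of \cite{CLMS} and correspond to \cite[Lemmas 3.2 and 3.3]{Egidi}. We prove them below, so that nothing is quoted. The concluding sign argument is the one Bochner \cite{Bochner} used for Killing fields.

The same proof works under weaker assumptions.

\begin{prop}\label{prop:weaker}
Theorem \ref{thm:main} remains true after either or both of the following changes:
\begin{itemize}
\item[(i)] $\varphi$ is only assumed to be Lipschitz;
\item[(ii)] $k=1$ or $k=n-1$, and $\Rop\leq0$ is replaced by non-positive sectional curvature.
\end{itemize}
\end{prop}

For smooth $\varphi$ and $k=1$, part (ii) is Knieper's result.

Section 2 contains the facts we need about the frame bundle. Theorem \ref{thm:main} is proved in Section 3.1 and Proposition \ref{prop:weaker} in Section 3.2. Section 4 is a supplement, not used elsewhere, which gives a brief derivation of Egidi's Lifted Pestov Identity.

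%-------------------------------------------------------------------------
\section{The frame bundle and its vector fields}

\subsection{Notation}

Our sign conventions are
\[
R(x,y)=\nabla^2_{x,y}-\nabla^2_{y,x},\qquad
\langle\Rop(x\wedge y),z\wedge w\rangle=\langle R(x,y)w,z\rangle .
\]
Thus $\langle\Rop(x\wedge y),x\wedge y\rangle$ is the sectional curvature when $x,y$ are orthonormal, and $\Rop\leq0$ means that $\langle\Rop\omega,\omega\rangle\leq0$ for all $\omega\in\Lambda^2TM$.

Let $P$ be the compact manifold of all orthonormal frames $f=(v_1,\ldots,v_n)$ of $M$, and put $R_{abcd}(f)=\langle\Rop(v_a\wedge v_b),v_c\wedge v_d\rangle$. We use two families of vector fields on $P$.
\begin{itemize}
\item $G^a$ generates the flow $F^a_t$ which parallel transports $f$ along the geodesic with initial velocity $v_a$.
\item $V^{ab}$, for $a<b$, generates the rotation of $f$ with fixed footpoint given by $\dot v_c=\delta_{ac}v_b-\delta_{bc}v_a$.
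\end{itemize}
The $G^a$ span the horizontal space, which consists of the velocities of parallel frames. The $V^{ab}$ span the vertical space, which is tangent to the fibre. Together they form a basis of $T_fP$ at every $f$. Let $\mu$ be the volume form which equals $1$ on this basis, taken in a fixed order.

\subsection{A preliminary lemma}

\begin{lemma}\label{lem:structure}
We have
\begin{align}
[V^{ab},G^c]&=\delta_{ac}G^b-\delta_{bc}G^a,\label{eq:VG}\\
[G^a,G^b]&=\sum_{c<d}R_{abcd}V^{cd}.\label{eq:GG}
\end{align}
Moreover, $F^a_t$ preserves $\mu$, so that $\int_PG^a\psi\;d\mu=0$ for all $\psi\in C^\infty(P)$.
\end{lemma}

\begin{proof}
For a vector field $\xi$ on $M$, put $\xi_m(f)=\langle\xi,v_m\rangle$. Along a curve of frames with footpoint $x(t)$, this function has derivative $\langle\nabla_{x'}\xi,v_m\rangle+\langle\xi,\frac{D}{dt}v_m\rangle$. Since $\xi$ and $\nabla\xi$ can be prescribed freely at a point, a tangent vector of $P$ which annihilates all such functions is zero. It therefore suffices to check \eqref{eq:VG} and \eqref{eq:GG} on the $\xi_m$.

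The frame is parallel along each frame flow, so
\[
G^c\xi_m=\langle\nabla_{v_c}\xi,v_m\rangle,\qquad
G^aG^b\xi_m=\langle\nabla^2_{v_a,v_b}\xi,v_m\rangle .
\]
The first formula gives $V^{ab}G^c\xi_m=\langle\nabla_{\dot v_c}\xi,v_m\rangle+\langle\nabla_{v_c}\xi,\dot v_m\rangle$. The last term is $G^cV^{ab}\xi_m$, and \eqref{eq:VG} follows. The second formula gives
\[
[G^a,G^b]\xi_m=\langle R(v_a,v_b)\xi,v_m\rangle=\sum_dR_{abmd}\,\xi_d
=\sum_{c<d}R_{abcd}(\delta_{cm}\xi_d-\delta_{dm}\xi_c),
\]
which is \eqref{eq:GG}.

By these relations, $[G^a,\,\cdot\,]$ sends the vertical basis fields to horizontal fields and the horizontal basis fields to vertical fields. Its matrix in our basis thus has zero diagonal. The divergence of $G^a$ with respect to $\mu$ is minus the trace of this matrix, so it vanishes.
\end{proof}

%-------------------------------------------------------------------------
\section{Invariant functions on oriented Grassmannians}

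Throughout this section, the indices range over $1\leq i\leq k<\alpha\leq n$.

\subsection{Proof of the invariance property}

\noindent\textbf{Theorem \ref{thm:main}.}
\emph{Suppose that $M$ is a compact Riemannian manifold of dimension $n$ with $\Rop\leq0$, and that $1\leq k\leq n$. Every $\varphi\in C^\infty(\grass)$ which is preserved by the intrinsic parallel transports is preserved by all parallel transports.}

\begin{proof}
Let $\phi(f)$ be the value of $\varphi$ on the plane with oriented basis $v_1,\ldots,v_k$. The flow $F^i_t$ transports this plane intrinsically, so $G^i\phi=0$. Rotations within the plane or within its orthogonal complement do not change it, so $V^{cd}\phi=0$ unless $c\leq k<d$. Hence
\[
\omega:=\sum_{c<d}(V^{cd}\phi)\,v_c\wedge v_d=\sum_{i,\alpha}(V^{i\alpha}\phi)\,v_i\wedge v_\alpha .
\]
Since $G^i\phi=0$, the relations \eqref{eq:VG} and \eqref{eq:GG} give, for each $i$ and $\alpha$,
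\begin{equation}\label{eq:jacobi}
G^i(V^{i\alpha}\phi)=-G^\alpha\phi,\qquad
G^i(G^\alpha\phi)=\langle\Rop(v_i\wedge v_\alpha),\omega\rangle .
\end{equation}
By the product rule,
\[
G^i\big(V^{i\alpha}\phi\cdot G^\alpha\phi\big)
=(V^{i\alpha}\phi)\,\langle\Rop(v_i\wedge v_\alpha),\omega\rangle-(G^\alpha\phi)^2 .
\]
The sum of these equations is \eqref{eq:key}. Integrating it with Lemma \ref{lem:structure}, we obtain
\begin{equation}\label{eq:integrated}
k\sum_\alpha\int_P(G^\alpha\phi)^2\,d\mu=\int_P\langle\Rop\omega,\omega\rangle\,d\mu\leq0 .
\end{equation}
Therefore $G^a\phi=0$ for all $a=1,\ldots,n$. So $\phi$ is constant along every horizontal curve, that is, $\varphi$ is preserved by parallel transport along every piecewise smooth curve in $M$.
\end{proof}

\begin{rmk}
For $k=1$, the equations \eqref{eq:jacobi} say that $\sum_\alpha(V^{1\alpha}\phi)v_\alpha$ is a Jacobi field along the geodesic tangent to $v_1$. The theorem then reflects the familiar fact that bounded Jacobi fields are parallel in non-positive curvature. For $k>1$ the equations couple $k$ different flows, and we combine them by integrating against a volume which they all preserve.
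\end{rmk}

\subsection{Weaker assumptions}

\begin{proof}[Proof of Proposition \ref{prop:weaker}]
(i) If $\varphi$ is Lipschitz, the first derivatives of $\phi$ lie in $L^\infty(P)$. The bracket relations hold on distributions, hence so does \eqref{eq:jacobi}. In particular, the functions $g=V^{i\alpha}\phi$ and $h=G^\alpha\phi$ and their derivatives $G^ig$ and $G^ih$ all lie in $L^2(P)$. The formula
\begin{equation}\label{eq:ftc}
g\circ F^i_t-g=\int_0^t(G^ig)\circ F^i_s\;ds,
\end{equation}
which is valid for any distribution and any smooth flow, shows that $t\mapsto g\circ F^i_t$ is a $C^1$ curve in $L^2(P)$. The same holds for $h$. The $L^2$ product of these two curves is constant, because $F^i_t$ preserves $\mu$. Differentiating it at $t=0$ gives
\[
\int_P(h\,G^ig+g\,G^ih)\,d\mu=0 .
\]
Inserting \eqref{eq:jacobi} and summing over $i$ and $\alpha$, we recover \eqref{eq:integrated}. So $G^a\phi=0$ for all $a$.

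For constants $\lambda_a$, the flow of $\sum_a\lambda_aG^a$ is the parallel transport along the geodesic with initial velocity $\sum_a\lambda_av_a$. By \eqref{eq:ftc}, applied to this flow and to $\phi$, it preserves $\phi$ almost everywhere, and hence everywhere by continuity.

(ii) If $k=1$ then $\omega$ has the form $v_1\wedge w$, and if $k=n-1$ it has the form $w\wedge v_n$. In both cases $\langle\Rop\omega,\omega\rangle$ is a non-negative multiple of a sectional curvature. So the inequality in \eqref{eq:integrated} still holds, and this is the only place where the sign of the curvature was used.
\end{proof}

\begin{rmk}
We do not know whether non-positive sectional curvature suffices when $2\leq k\leq n-2$. A positive answer, applied to $\phi(f)=\eta(v_1,\ldots,v_k)$, would show that every Killing $k$-form $\eta$ on such a manifold is parallel. In negative curvature, Barberis, Moroianu and Semmelmann \cite{BMS} proved this statement about Killing forms for $k=2$ and $k=3$.
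\end{rmk}

%-------------------------------------------------------------------------
\section{Supplement: the Lifted Pestov Identity}

The identity on which the original proof rests can also be obtained from brackets and the product rule. What follows is the customary index computation for $k=1$ (compare \cite{Shar}), carried out on the bundle $T^kM$ of arbitrary $k$-tuples $f=(v_1,\ldots,v_k)$ of vectors with a common footpoint.

Fix $p\in M$ and an orthonormal frame $e_1,\ldots,e_n$ near $p$ with $\nabla e_a=0$ at $p$. Let $H_a$ be the horizontal lift of $e_a$ to $T^kM$, let $\partial^j_a$ be the derivative along $v_j\mapsto v_j+te_a$, and let $G^i=\sum_a\langle v_i,e_a\rangle H_a$. The gradients used in \cite{Egidi} are
\[
\grad^h\varphi=\sum_a(H_a\varphi)e_a,\qquad
\grad^{v,j}\varphi=\sum_a(\partial^j_a\varphi)e_a .
\]
If $X(f)=\sum_aX_a(f)e_a$, its divergences at the points over $p$ are $\dvg^hX=\sum_aH_aX_a$ and $\dvg^{v,j}X=\sum_a\partial^j_aX_a$.

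\begin{thm}[{\cite[Theorem 3.4]{Egidi}}]
For $\varphi\in C^\infty(T^kM)$ and $1\leq i,j\leq k$, put
\[
Y=\langle\grad^h\varphi,\grad^{v,j}\varphi\rangle v_i-(G^i\varphi)\grad^{v,j}\varphi,\qquad
Z=(G^i\varphi)\grad^h\varphi .
\]
These fields satisfy
\begin{multline*}
\dvg^{v,j}Z+\dvg^hY=2\langle\grad^h\varphi,\grad^{v,j}G^i\varphi\rangle-\delta_{ij}\|\grad^h\varphi\|^2\\
+\sum_{l=1}^k\langle R(\grad^{v,l}\varphi,v_l)v_i,\grad^{v,j}\varphi\rangle .
\end{multline*}
\end{thm}

\begin{proof}
Write $G=G^i$ and $\partial_a=\partial^j_a$. At the points over $p$ we claim that
\[
[\partial_a,H_a]=0,\qquad[\partial_a,G]=\delta_{ij}H_a,\qquad
[G,H_a]\varphi=\sum_l\langle R(\grad^{v,l}\varphi,v_l)v_i,e_a\rangle .
\]
As in Lemma \ref{lem:structure}, the functions $\xi_m=\langle\xi,v_m\rangle$ detect tangent vectors at every $f\neq0$, so by continuity it suffices to test on them. For these functions we have, over $p$,
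\begin{gather*}
\partial_aH_a\xi_m=\delta_{jm}\langle\nabla_{e_a}\xi,e_a\rangle=H_a\partial_a\xi_m,\\
\partial_aG\xi_m=\delta_{ij}\langle\nabla_{e_a}\xi,v_m\rangle+\delta_{jm}\langle\nabla_{v_i}\xi,e_a\rangle=\delta_{ij}H_a\xi_m+G\partial_a\xi_m,\\
[G,H_a]\xi_m=\langle R(v_i,e_a)\xi,v_m\rangle=\langle R(\xi,v_m)v_i,e_a\rangle,
\end{gather*}
which proves the claim. Since $H_a\langle v_i,e_a\rangle=0$ over $p$, the product rule and the first bracket give
\begin{align*}
\dvg^{v,j}Z+\dvg^hY
&=\sum_a\Big(\partial_a(G\varphi\cdot H_a\varphi)+G(H_a\varphi\cdot\partial_a\varphi)-H_a(G\varphi\cdot\partial_a\varphi)\Big)\\
&=\sum_a\Big(H_a\varphi\cdot(\partial_aG\varphi+G\partial_a\varphi)+\partial_a\varphi\cdot[G,H_a]\varphi\Big).
\end{align*}
Substituting the other two brackets yields the identity over $p$, and $p$ was arbitrary.
\end{proof}

%-------------------------------------------------------------------------
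\begin{thebibliography}{99}

\bibitem{BMS} M.~L.~Barberis, A.~Moroianu, U.~Semmelmann, \emph{Generalized vector cross products and Killing forms on negatively curved manifolds}, arXiv:1806.06255.

\bibitem{Bochner} S.~Bochner, \emph{Vector fields and Ricci curvature}, Bull. Amer. Math. Soc., \textbf{52} (1946), 776--797.

\bibitem{BG} M.~Brin, M.~Gromov, \emph{On the ergodicity of frame flows}, Invent. Math., \textbf{60} (1980), 1--7.

\bibitem{CLMS} M.~Ceki\'c, T.~Lefeuvre, A.~Moroianu, U.~Semmelmann, \emph{The Pestov identity on the frame bundle and associated homogeneous fibrations}, arXiv:2511.14556.

\bibitem{DS} N.~S.~Dairbekov, V.~A.~Sharafutdinov, \emph{On conformal Killing symmetric tensor fields on Riemannian manifolds}, arXiv:1103.3637.

\bibitem{Egidi} M.~Egidi, \emph{Pestov's Identity on frame bundles and applications}, Math. Proc. Cambridge Philos. Soc. (2016); arXiv:1412.7549. Numbering refers to the arXiv version.

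\bibitem{GK} V.~Guillemin, D.~Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology, \textbf{19} (1980), 301--312.

\bibitem{Knieper} G.~Knieper, \emph{Hyperbolic dynamics and Riemannian geometry}, in Handbook of Dynamical Systems, Vol.~1A, 453--545, North-Holland, Amsterdam, 2002.

\bibitem{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I, Interscience, New York, 1963.

\bibitem{PS} L.~N.~Pestov, V.~A.~Sharafutdinov, \emph{Integral geometry of tensor fields on a manifold of negative curvature}, Siberian Math. J., \textbf{29} (1988), 427--441.

\bibitem{Shar} V.~A.~Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, Utrecht, 1994.

\end{thebibliography}

\end{document}
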